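\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ie}{\mathrm{i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
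\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Regular points of nilpotent linear actions]{Regular points of linear actions of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dichotomy of I.~and D.~Belti\c t\u a for
finite-dimensional representations of nilpotent Lie groups: the set of points
with locally compact orbits has either dense interior or dense complement.
The proof consists of an induction along a flag and a Gaussian elimination.
The original statement adds that the interior of the complement is empty or
dense. The original proof of that supplement has a gap, and we do not prove it
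in general. We show that it is equivalent to a density statement on rational
points of the kind conjectured by Mazur, that it follows from a conjecture of
Colliot-Th\'el\`ene, and that it holds when the imaginary parts of the weights
span a space of dimension at most three. The application to generalized
$ax+b$-groups does not depend on the supplement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon G\to\End(\Vc)$ be a continuous representation of a connected
nilpotent Lie group on a finite-dimensional real vector space, and let $\Gamma$
be the set of its \emph{regular points}, that is, of the points whose orbits are
locally compact subspaces of~$\Vc$. The main result of \cite{BB21}, Corollary~4.11
there, consists of a dichotomy and a supplement:
\begin{enumerate}
\item[(D)] Exactly one of the sets $\Int\Gamma$ and $\Vc\setminus\Gamma$ is dense in $\Vc$.
\item[(S)] In the second case, $\Int(\Vc\setminus\Gamma)$ is either empty or dense in $\Vc$.
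\end{enumerate}
We give a short proof of (D) in a stronger form: either $\Gamma$ contains a
nonempty Zariski open set, or it is covered by countably many algebraic
hypersurfaces. (See Theorem~\ref{main} and Corollary~\ref{dichotomy}.)

We do \emph{not} obtain (S) in full generality, and its proof in \cite{BB21} is
incomplete. (See Remark~\ref{gap}.) The obstacle is arithmetic. We prove that (S),
for all $G$ and $\pi$, is equivalent to the following statement:
\begin{enumerate}
\item[(Q)] For every rational mapping $f$ from $\RR^n$ to $\RR^k$ with real
coefficients, the set $f^{-1}(\QQ^k)$ is either dense or nowhere dense in $\RR^n$.
\end{enumerate}
Thus any proof of (S) would show that, on every smooth projective variety over
$\QQ$ that becomes rational over $\RR$, the rational points are dense or nowhere
dense in the real locus. To our knowledge this is open even for conic bundle
surfaces. We prove (S) when the imaginary parts of the weights of $\pi$ span a
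space of dimension at most three, and in general under Colliot-Th\'el\`ene's
conjecture on rationally connected varieties.
(See Corollaries \ref{equivalence} and~\ref{supplement}.)

For abelian groups, regularity was studied by Arnal, Currey, Dali, and Oussa
in \cite{ACDO13} and \cite{ACO16}, and (D) is essentially contained in the latter
paper. A measure-theoretic precursor for coadjoint orbits is
\cite[Ch.~IV, Prop.~8.2]{Pu71}. More recently, Arnal and Currey \cite{AC24} used
matrix reduction to stratify the coadjoint orbits of the groups $\Vc\rtimes G$ and
to characterize regularity on the open layer.

We keep the general plan of \cite{ACO16} and \cite{BB21}: regularity is a
rationality condition, and that condition depends rationally on the point. Both
steps are carried out differently. In the first, we split off from $\pi$ only the
\emph{arguments} of its weights, which take values in a compact torus~$T$, and we
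intersect the orbit of $v$ with~$Tv$. This replaces the action on projective
spaces and the reduction theory of \cite{BB21}. The resulting criterion is that
the space of infinitesimal rotations tangent to the orbit be rational. That space
is given by one linear system, so the second step is Gaussian elimination. No
oblique projections, Moore--Penrose inverses, or stratifications are needed.

Section~\ref{prel} contains two lemmas on triangular matrices, and
Section~\ref{reg} completes the proof of~(D). Section~\ref{rat} is devoted to~(S).
In Section~\ref{axb} we recover the $C^*$-algebraic applications of \cite{BB21}.

\subsection*{General notation and terminology}
Gothic letters stand for Lie algebras, and $\Vc_\CC$ is the complexification
of~$\Vc$. A \emph{rational mapping} on a real vector space has the form
$(p_1/p_0,\dots,p_k/p_0)$, where the $p_j$ are real polynomials and $p_0\ne0$;
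its domain is the Zariski open set $\{p_0\ne0\}$. A linear subspace of $\RR^m$ is
\emph{rational} if it is spanned by vectors of~$\QQ^m$. We write
$\varepsilon\colon\RR^m\to\TT^m$, $\varepsilon(y):=(\ee^{\ie y_1},\dots,\ee^{\ie y_m})$.
By Kronecker's theorem, a linear subspace $\fs\subseteq\RR^m$ is rational if and
only if $\varepsilon(\fs)$ is closed \cite[Ch.~VII, \S1]{Bo74}.

\section{Preliminaries}\label{prel}

\subsection{Orbits of triangular groups}
The following fact is classical, as is the induction that proves it; compare
\cite[\S3.1]{CG90} for unipotent representations.

\begin{lemma}\label{triangular}
Let $\sigma$ be a continuous representation of a connected Lie group $G$ by real
lower triangular $N\times N$ matrices, and let $H$ be the isotropy group of
$v\in\RR^N$. Then $H$ is connected. If $\sigma(g_n)v\to v$, then $g_n=c_nh_n$ with
$c_n\to\one$ in $G$ and $h_n\in H$.
\end{lemma}

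\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $L\supseteq H$ be the
isotropy group of the image of $v$ in $\RR^N/\RR e_N$. By induction, $L$ is
connected and $g_n=c_n'l_n$ with $c_n'\to\one$ and $l_n\in L$. Hence
$\sigma(l_n)v\to v$.

The orbit mapping is an injective immersion of the connected manifold $L/H$ into
the line $v+\RR e_N$. It is therefore a homeomorphism onto a point or onto an open
interval. In particular $L/H$ is simply connected, so $H$ is connected.
Moreover $l_nH\to H$ in $L/H$, so a local section of $L\to L/H$ gives
$l_n=c_n''h_n$ with $c_n''\to\one$ and $h_n\in H$. Take $c_n:=c_n'c_n''$.
\end{proof}

\subsection{Weight spaces and the torus of rotations}

\begin{setting}\label{setting}
Let $G$ and $\pi$ be as in the Introduction. We regard $\Vc$ as an invariant real
subspace of a complex representation $\Ec=\Ec_1\oplus\dots\oplus\Ec_m$, also
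denoted by~$\pi$, with the following property. Each $\Ec_j\ne\{0\}$ is invariant
and has a basis in which every $\pi(g)\vert_{\Ec_j}$ is lower triangular, with all
its diagonal entries equal to one number $\chi_j(g)$. One can always take
$\Ec=\Vc_\CC$, by Lie's theorem and the weight space decomposition for nilpotent Lie
algebras \cite[Th.~2.9]{Ca05}. We use the following notation.
\begin{itemize}
\item For $v\in\Ec$ we write $v=v_1+\dots+v_m$ with $v_j\in\Ec_j$, and
$\supp v:=\{j\mid v_j\ne0\}$.
\item The torus $T:=\TT^m$ acts on $\Ec$ by $tv:=\sum_jt_jv_j$, and its Lie algebra
$\RR^m$ acts by $y\cdot v:=\sum_j\ie y_jv_j$. These actions commute with $\pi$.
\item $\de\chi_j=\alpha_j+\ie\beta_j$ with $\alpha_j,\beta_j\in\fg^*$, and
$\beta:=(\beta_1,\dots,\beta_m)\colon\fg\to\RR^m$.
\item $\kappa\colon G\to T$ is the morphism
$\kappa(g):=(\chi_j(g)/\vert\chi_j(g)\vert)_{1\le j\le m}$, and
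$\sigma(g):=\kappa(g)^{-1}\pi(g)$.
\end{itemize}
Thus $\kappa(\exp x)=\varepsilon(\beta(x))$ and
$\de\pi(x)v=\de\sigma(x)v+\beta(x)\cdot v$ for $x\in\fg$. The representation
$\sigma$ is lower triangular with real diagonal entries in a complex basis
$b_1,b_2,\dots$ of~$\Ec$. It is then lower triangular in the real basis
$b_1,\ie b_1,b_2,\ie b_2,\dots$, so Lemma~\ref{triangular} applies to it.
\end{setting}

\begin{lemma}\label{leading}
Let $v\in\Ec$, $t\in T$, $x\in\fg$, and $y\in\RR^m$.
\begin{enumerate}[{\rm(a)}]
\item If $\pi(g_n)v\to tv$, then $\kappa(g_n)v\to tv$.
\item If $\de\pi(x)v=y\cdot v$, then $\beta(x)\cdot v=y\cdot v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\in\supp v$. The first nonzero coordinate of $v_j$ is multiplied by
$\chi_j(g)$ under $\pi(g)$, and by $\alpha_j(x)+\ie\beta_j(x)$ under $\de\pi(x)$.
Hence $\chi_j(g_n)\to t_j\in\TT$ in case~(a), and $\beta_j(x)=y_j$ in case~(b).
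\end{proof}

\section{Main results on regular orbits}\label{reg}

We work in Setting~\ref{setting}. The regularity of a point $v\in\Vc$ is decided
by the rotations that keep it in its orbit, so we define
\[
S(v):=\{t\in T\mid tv\in\pi(G)v\},\qquad
\fs(v):=\{y\in\RR^m\mid y\cdot v\in\de\pi(\fg)v\}.
\]

\begin{theorem}\label{criterion}
For every $v\in\Vc$ the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item The orbit $\pi(G)v$ is locally compact.
\item The set $S(v)$ is closed in $T$.
\item The subspace $\fs(v)\subseteq\RR^m$ is rational.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the isotropy group of $v$ for $\sigma$. Let $T_v$ be its isotropy group
in $T$, which is the subtorus with Lie algebra
$\ft_v=\{y\mid y_j=0\text{ for }j\in\supp v\}$. Then
\begin{equation}\label{formula}
S(v)=\kappa(H)T_v,\qquad \fs(v)=\beta(\fh)+\ft_v .
\end{equation}
The inclusions $\supseteq$ are clear. If $\pi(g)v=tv$, then Lemma~\ref{leading}(a)
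for a constant sequence gives $\kappa(g)v=tv$, whence $g\in H$ and
$t\in\kappa(g)T_v$. Likewise, if $\de\pi(x)v=y\cdot v$, then Lemma~\ref{leading}(b)
gives $x\in\fh$ and $y\in\beta(x)+\ft_v$.

(ii)$\Leftrightarrow$(iii)
The group $H$ is connected by Lemma~\ref{triangular}, so \eqref{formula} gives
$S(v)=\varepsilon(\fs(v))$. Now apply Kronecker's theorem.

(i)$\Rightarrow$(ii)
The set $S(v)v=\pi(G)v\cap Tv$ is closed in the orbit, hence locally compact.
The homeomorphism $Tv\simeq T/T_v$ carries it onto the subgroup $S(v)/T_v$, and a
locally compact subgroup is closed.

(ii)$\Rightarrow$(i)
Let $K$ be a compact neighborhood of $\one\in G$. Then $M:=\pi(K)S(v)v$ is a compact
subset of the orbit. By homogeneity, it is enough to show that $M$ is a neighborhood
of $v$ in the orbit. Suppose $\pi(g_n)v\to v$. For a $T$-invariant norm on $\Ec$,
Lemma~\ref{leading}(a) gives
\[
\Vert\sigma(g_n)v-v\Vert=\Vert\pi(g_n)v-\kappa(g_n)v\Vert\to0 .
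\]
Writing $g_n=c_nh_n$ as in Lemma~\ref{triangular}, we obtain
$\pi(g_n)v=\pi(c_n)\kappa(h_n)v\in M$ for all large~$n$.
\end{proof}

\begin{theorem}\label{main}
There are a nonempty Zariski open set $U\subseteq\Vc$ and a rational mapping
$F\colon U\to\RR^k$ such that $\Gamma\cap U=F^{-1}(\QQ^k)$. Consequently, either
\begin{enumerate}[{\rm(i)}]
\item $\Gamma$ contains a nonempty Zariski open set, or
\item $\Gamma$ is covered by the zero sets of countably many nonzero polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
In real coordinates, $\de\pi(x)v-y\cdot v=0$ is a linear system in the unknowns
$(x,y)\in\fg\times\RR^m$, with coefficients depending linearly on $v\in\Vc$. List the
unknowns $x$ first, and bring the system to reduced row echelon form over the field
of real rational functions on~$\Vc$. Only finitely many nonzero rational functions
occur in this computation. Let $U$ be the set where none of their numerators and
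denominators vanishes. For each $v\in U$, the same row operations reduce the system
at~$v$.

The equations whose pivots are among the unknowns $x$ can be solved for these pivots,
whatever $y$ is. The other nonzero equations do not involve~$x$. They form a reduced
echelon matrix $F(v)$, rational in $v$, with $\Ker F(v)=\fs(v)$. A reduced echelon
matrix without zero rows is determined by its kernel. Hence $\fs(v)$ is rational if
and only if all the entries of $F(v)$ lie in~$\QQ$. Letting $k\ge0$ be the number of
entries, we obtain $\Gamma\cap U=F^{-1}(\QQ^k)$ from Theorem~\ref{criterion}.

If $F$ is constant with value in $\QQ^k$, then (i) holds. Otherwise each set
$F^{-1}(q)$, $q\in\QQ^k$, lies in the zero set of a nonzero polynomial. So does
$\Vc\setminus U$, and (ii) follows.
\end{proof}

\begin{corollary}\label{dichotomy}
Assertion {\rm(D)} holds. More precisely, either $\Int\Gamma$ is dense and has full
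Lebesgue measure, or $\Gamma$ is meager and has measure zero.
\end{corollary}

\begin{proof}
The zero set of a nonzero polynomial is closed and has measure zero, and a set of
measure zero has dense complement. The sets $\Int\Gamma$ and $\Vc\setminus\Gamma$
cannot both be dense, since they are disjoint and the first is open.
\end{proof}

Both (D) and (S) are unchanged if $\Vc$ is replaced by a dense open subset. Hence
what we say about them applies equally to \cite[Th.~4.10]{BB21}.

\begin{remark}\label{discrete}
By \eqref{formula}, the annihilator of $\fs(v)$ is the space of real linear relations
among the functionals $\beta_j\vert_\fh$, $j\in\supp v$. Therefore $v$ is regular if
and only if these functionals generate a discrete subgroup of~$\fh^*$. This is the
criterion of \cite[Th.~4.5(iii)]{BB21}, with a correction. That criterion uses the
isotropy algebra $\fg_\nu(v)$ of the unipotent part of $\pi$, whereas
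$\fh=\fg_\nu(v)\cap\bigcap_{j\in\supp v}\Ker\alpha_j$. The correction is needed. For
$G=\RR$ and $\pi(t)=\ee^t\,\mathrm{diag}(\ee^{\ie t},\ee^{\ie\sqrt2t})$ on $\CC^2$,
all the orbits are regular, although $\fg_\nu(v)=\RR$ and $1,\sqrt2$ generate a dense
subgroup of~$\RR$.
\end{remark}

\section{Dichotomies for rational points}\label{rat}

We now turn to (S). Call a subset of a topological space \emph{extreme} if it is
dense or nowhere dense. This property is unaffected by intersecting with a dense open
subspace, or by taking the inverse image under a continuous open surjection.
In view of (D), assertion (S) holds for $\pi$ if and only if $\Gamma$ is extreme.

\begin{remark}\label{gap}
In \cite{BB21}, (S) is derived from Lemma~3.5, whose proof uses that the real
$r\times k$ matrices with at least one irrational entry form a totally disconnected
set. This fails for $rk\ge2$, since that set then contains lines. The lemma itself
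fails for $y_1=(1,0)$, $y_2=(0,1)$, and $z_1(x)=(x,\sqrt2)$.
\end{remark}

\subsection{Realization of rational mappings}
Every rational mapping occurs as an obstruction to regularity. To see this we
linearize polynomials by means of the Veronese embedding, a standard device used in a
similar way in~\cite{Re13}.

\begin{proposition}\label{realization}
For every rational mapping $f=(p_1/p_0,\dots,p_k/p_0)$ on $\RR^n$ there is a
representation of a vector group for which $\Gamma$ is extreme if and only if
$f^{-1}(\QQ^k)$ is extreme.
\end{proposition}

\begin{proof}
Let $\Pc_d$ be the space of real polynomials in $X_1,\dots,X_n$ of degree at
most~$d$, and fix $d\ge1$ with $p_0,\dots,p_k\in\Pc_d$. Put $G=\fg:=\Pc_d^*$ and
$\Wc:=(\Pc_{d-1}^*)^n$. Define a bilinear mapping
$B\colon\fg\times\RR^{n+1}\to\Wc$ by
\[
B(x,a)_i(q):=a_0\,x(X_iq)-a_i\,x(q)\qquad(1\le i\le n,\ q\in\Pc_{d-1}),
\]
where $a=(a_0,\dots,a_n)$. Let $G$ act on $\Vc:=\RR^{n+1}\oplus\Wc\oplus\CC^{k+1}$ by
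\[
\pi(x)(a,w,z):=\bigl(a,\ w+B(x,a),\ (\ee^{\ie x(p_j)}z_j)_{0\le j\le k}\bigr).
\]
In Setting~\ref{setting} we take $\Ec_1:=(\RR^{n+1}\oplus\Wc)_\CC$, with $\chi_1=1$,
followed by the $k+1$ coordinate lines of $\CC^{k+1}$. Then
$\beta(x)=(0,x(p_0),\dots,x(p_k))$.

Let $\Vc'$ be the dense open set of points $v=(a,w,z)$ such that
$a_0z_0\cdots z_k\ne0$ and $u:=(a_1/a_0,\dots,a_n/a_0)$ satisfies $p_0(u)\ne0$.
For such a point, $\ft_v=\{0\}$ and $\fh=\{x\mid B(x,a)=0\}$. The equation $B(x,a)=0$
says that $x(X_iq)=u_i\,x(q)$ for all $i$ and~$q$. By induction on the degree, this
means that $x(p)=x(1)p(u)$ for all $p\in\Pc_d$. So $\fh$ is spanned by the evaluation
at~$u$, and \eqref{formula} gives
\[
\fs(v)=\RR\,(0,p_0(u),\dots,p_k(u)).
\]
By Theorem~\ref{criterion}, $v\in\Gamma$ if and only if $f(u)\in\QQ^k$. Finally,
$v\mapsto u$ is a continuous open surjection from $\Vc'$ onto the domain of~$f$.
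\end{proof}

\begin{corollary}\label{equivalence}
The following assertions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item {\rm(S)} holds for all representations of connected nilpotent Lie groups.
\item {\rm(S)} holds for all representations of the groups $(\RR^N,+)$.
\item {\rm(Q)} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Proposition~\ref{realization} gives
(ii)$\Rightarrow$(iii), and Theorem~\ref{main} gives (iii)$\Rightarrow$(i).
\end{proof}

Let $Y$ be a smooth projective variety over $\QQ$ that is birational to $\PP^n$
over~$\RR$. A birational parametrization, written in an affine chart of $Y$ defined
over~$\QQ$, identifies a dense open subset of $\RR^n$ with a dense open subset
of~$Y(\RR)$. So (Q) implies that $Y(\QQ)$ is extreme in $Y(\RR)$. Here is a concrete
instance.

\begin{example}\label{squares}
Let $A\in\QQ[t]$ be such that $P(t):=A(t)^2+t$ is positive on $\RR$, for instance
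$A=t^{2r}+1$ with $r\ge1$. Let $R$ be the set of all $t\in\QQ$ for which $P(t)$ is a
sum of two rational squares. We claim that (S), if true in general, forces $R$ to be
dense in~$\RR$.

Write $P=\vert Q\vert^2$ on $\RR$, with $Q\in\CC[t]$, and consider the rational mapping
\[
f(t,s):=\Bigl(t,\ Q(t)\,\frac{1+\ie s}{1-\ie s}\Bigr)\in\RR\times\CC=\RR^3 .
\]
For fixed $t$, its second component parametrizes the circle $\vert z\vert^2=P(t)$ with
one point removed. If such a circle has a rational point, then its rational points
are dense. Hence the closure of $f^{-1}(\QQ^3)$ is $\overline R\times\RR$. Since $R$
contains all the rational squares, we have $[0,\infty)\subseteq\overline R$, and (Q)
gives $\overline R=\RR$. We know of no unconditional proof of this conclusion for $A$
of arbitrary degree.
\end{example}

\subsection{Sufficient conditions}
For a smooth projective geometrically integral variety $Y$ over $\QQ$ with Zariski
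dense rational points, consider the property
\begin{enumerate}
\item[(M)] The closure of $Y(\QQ)$ in $Y(\RR)$ is a union of connected components.
\end{enumerate}
Mazur \cite{Ma92} conjectured that (M) always holds, and this was disproved in
\cite{CSS97}. Colliot-Th\'el\`ene's conjecture asserts that, if $Y$ is geometrically
rationally connected, then $Y(\QQ)$ is dense in the Brauer--Manin set of~$Y$. The
projection of that set to $Y(\RR)$ is a union of components, so the conjecture implies
(M) for every geometrically unirational~$Y$
\cite[Conj.~2.3 and Rem.~2.4(iii)]{Wt18}. This conjecture is open; see
\cite[Conj.~1.1]{CZ26} for a recent statement.

\begin{proposition}\label{mazur}
Let $f$ be a rational mapping from $\RR^n$ to $\RR^k$, and let $r$ be the maximal rank
of its differential. If $r\le1$, or if {\rm(M)} holds for the geometrically unirational
varieties of dimension~$r$, then $f^{-1}(\QQ^k)$ is extreme.
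\end{proposition}

\begin{proof}
Assume that $Z:=f^{-1}(\QQ^k)$ is dense in some nonempty open set. Then $Z$ is Zariski
dense in~$\CC^n$. Hence $f(Z)\subseteq\QQ^k$ is Zariski dense in the closure $Y_0$ of
the image of the complexified mapping~$f$. Therefore $Y_0$, a unirational variety of
dimension~$r$, is defined over~$\QQ$. By resolution of singularities, it is birational
over $\QQ$ to a smooth projective variety~$Y$. If $r\le1$, then $Y$ is a point or, by
L\"uroth's theorem, a curve of genus zero with a rational point, that is, $\PP^1_\QQ$.
So $Y$ satisfies (M) under either hypothesis.

Lift $f$ to a dominant rational map $\varphi$, defined over $\RR$, from the affine
$n$-space to~$Y$. Since $Y$ is projective, $\varphi$ is defined outside an algebraic
set of codimension at least two, and such a set does not disconnect~$\RR^n$. Thus
$\varphi$ sends real points into a single component $C$ of~$Y(\RR)$. There is a
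nonempty Zariski open set $U'\subseteq\RR^n$ on which $\varphi$ is a submersion and
on which $\varphi(u)\in Y(\QQ)$ is equivalent to $u\in Z$. As $Z$ meets~$U'$, the
component $C$ has a rational point, and by (M) its rational points are dense. Since
$\varphi\vert_{U'}$ is an open mapping, $Z$ is dense in~$\RR^n$.
\end{proof}

\begin{corollary}\label{supplement}
Let $\Ec=\Vc_\CC$. Assertion {\rm(S)} holds in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item The real span of $\beta_1,\dots,\beta_m$ has dimension at most three. This is so
for every $\pi$ if $\dim(\fg/[\fg,\fg])\le3$.
\item Colliot-Th\'el\`ene's conjecture holds for geometrically unirational varieties
over~$\QQ$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (ii) follows from Theorem~\ref{main} and Proposition~\ref{mazur}.

In case (i), the space $\fb:=\beta(\fg)$ has dimension at most three. Since $\Vc$ spans
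$\Ec$, we may shrink $U$ so that $\ft_v=\{0\}$ for all $v\in U$. By \eqref{formula},
$v\mapsto\fs(v)$ then maps $U$ into a Grassmann manifold $\Gr_l(\fb)$, whose dimension
is at most two. The differential of this mapping has the same rank as that of~$F$. If
the maximal rank is at most one, Proposition~\ref{mazur} applies. Otherwise the mapping
is a submersion on a dense open subset of~$U$. If $\Gamma$ is somewhere dense, then the
rational subspaces are somewhere dense in $\Gr_l(\fb)$, so they span~$\fb$. Thus $\fb$
is rational, its rational $l$-dimensional subspaces are dense in $\Gr_l(\fb)$, and
$\Gamma$ is dense.
\end{proof}

The bound in (i) cannot be raised to four without settling Example~\ref{squares}, since
Proposition~\ref{realization} realizes that example with $\dim\beta(\fg)\le4$.

\section{Application to generalized $ax+b$-groups}\label{axb}

We use the following result of an Huef and Williams
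\cite[Th.~3.16 and Rem.~3.17]{aHW02}. If a second countable locally compact abelian
group $G$ acts on a second countable locally compact Hausdorff space $X$, with set of
regular points $\Gamma$, then the largest type~I ideal of $G\ltimes\Cc_0(X)$ is
$G\ltimes\Cc_0(\Int\Gamma)$. So the crossed product is type~I if and only if
$\Gamma=X$, and it is antiliminary if and only if $\Int\Gamma=\emptyset$.

Together with Corollary~\ref{dichotomy}, this gives \cite[Cor.~4.13]{BB21}: for abelian
$G$, either $\Int\Gamma$ is dense in $\Vc$ or $G\ltimes\Cc_0(\Vc)$ is antiliminary.
We also recover \cite[Th.~5.5]{BB21}.

\begin{theorem}
Let $D\in\End(\Vc)$, and let $G_D:=\Vc\rtimes\RR$, where $t\in\RR$ acts by $\ee^{tD}$.
Let $S_D$ be the additive group generated by all $\theta\in\RR$ such that $\ie\theta$ is
an eigenvalue of~$D$.
\begin{enumerate}[{\rm(i)}]
\item $C^*(G_D)$ is type~I if and only if $S_D$ is closed in $\RR$.
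\item If $S_D$ is not closed, then $C^*(G_D)$ is antiliminary if and only if $D$ is
semisimple with purely imaginary spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
One has $C^*(G_D)\simeq\RR\ltimes\Cc_0(\Vc^*)$ for the contragredient action
\cite[Ex.~3.16]{Wi07}. The conditions on $D$ are invariant under $D\mapsto-D^*$, so it
is enough to determine $\Gamma$ for $\pi(t)=\ee^{tD}$.

Take $\Ec=\Vc_\CC$, decomposed into the generalized eigenspaces of~$D$. The kernel of
$\de\sigma(1)$ is the sum of the eigenspaces of $D$ for its purely imaginary eigenvalues.
It is the complexification of a subspace $\Vc_0\subseteq\Vc$. If $v\notin\Vc_0$, then
$\fh=\{0\}$ and $v$ is regular. If $v\in\Vc_0$, then $\fh=\RR$. By
Remark~\ref{discrete}, $v$ is then regular if and only if the numbers $\beta_j(1)$,
$j\in\supp v$, generate a discrete group. That group is contained in $S_D$, and it equals
$S_D$ for a dense set of $v\in\Vc_0$.

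The countable group $S_D$ is closed if and only if it is discrete. If it is closed, we
conclude that $\Gamma=\Vc$. If it is not, then $\Gamma\ne\Vc$ and
$\Int\Gamma=\Vc\setminus\Vc_0$. The latter set is empty exactly when $D$ is semisimple
with purely imaginary spectrum.
\end{proof}

\end{document}
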